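\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hh}{\overline{H}}
\newcommand{\ep}{\epsilon}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}

\begin{document}
\title{Classical solutions for stationary mean field games\\ with controlled diffusion: the critical dimension is two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stationary mean field games with a local coupling in which the players control their diffusion as well as their drift. In dimension two we prove that a unique smooth solution exists for every coupling $m^\gamma$ and every growth exponent of the Hamiltonian, with no smallness condition. In every dimension $d\geq3$ this is false. For each power coupling, and for the logarithmic one, we construct a smooth, monotone, uniformly elliptic game whose equilibrium density is discontinuous. The admissible diffusion matrices in these examples are as close to the identity as we wish. For the logarithmic coupling we also show that smoothness is restored in all dimensions if the cost of the diffusion is sufficiently convex.
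\end{abstract}

\section{Introduction}

Mean field games, introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}, describe equilibria of large populations of competing agents. When the cost of a player depends on the density at her own position, it is a basic question whether the equilibrium equations have classical solutions. For players who control only their drift, the stationary equations on the torus $\Tt^d$ are
\begin{equation}\label{semi}
\begin{cases}
\Delta u+H(x,Du)=g(m)+\Hh\\
\Delta m-\div(D_pH(x,Du)\,m)=0.
\end{cases}
\end{equation}
The unknowns are a function $u$, a probability density $m$ and a number $\Hh$.

In a general stochastic control problem the player also chooses her diffusion matrix $a$, at a cost $\ell(a)$. The Laplacian is then replaced by the convex operator $F(M)=\sup_a\,(a:M-\ell(a))$, and \eqref{semi} becomes
\begin{equation}\label{main}
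\begin{cases}
F(D^2u)+H(x,Du)=g(m)+\Hh\\
\div\div\big(DF(D^2u)\,m\big)-\div\big(D_pH(x,Du)\,m\big)=0.
\end{cases}
\end{equation}
Here $a:M=\tr(aM)$ and $\div\div S=\partial_{ij}S_{ij}$. For $g(m)=\ln m$ this is the Euler--Lagrange system of
\[
\inf_\phi\int_{\Tt^d}e^{F(D^2\phi)+H(x,D\phi)}dx,
\]
the fully nonlinear version of the Evans--Aronsson problems of \cite{E,GM}.

Our main results are Theorems \ref{maint} and \ref{counter}. Together they identify the dimensions in which \eqref{main} is classically solvable.
\begin{itemize}
\item If $d=2$, there is a unique smooth solution for $g(m)=m^\gamma$ with any $\gamma>0$, and for Hamiltonians of any growth $|p|^q$, $q>1$. The same holds for $g(m)=\ln m$ if $D^2F$ vanishes at infinity.
\item If $d\geq3$, then for each of these couplings there are data in the same class for which no classical solution exists. One may take $H=\frac12|p|^2+U(x)$, with $U$ and $\sup|DF-I|$ arbitrarily small.
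\item If $g(m)=\ln m$ and $\sup|D^2F|$ lies below a threshold that depends only on $d$ and the ellipticity of $F$, there is a smooth solution in every dimension.
\end{itemize}

For \eqref{semi} with $H$ of quadratic growth, Gomes, Patrizi and Voskanyan \cite{GPV} obtained smooth solutions for $\ln m$ in all dimensions, and for $m^\gamma$ if $d\leq4$ or $\gamma<1/(d-4)$. They also allowed $H$ to depend on the velocity field of the players. Other growth exponents and wider ranges of $\gamma$ were treated in \cite{PV,GP}. Much less is available for \eqref{main}. Weak solutions and their Sobolev regularity are studied in \cite{FG,AP}, and regularizing couplings in \cite{CJK,SS}. The existence of classical solutions with controlled diffusion and a local power coupling is posed as an open problem in Goffi's survey \cite[Section 3.1]{Go}. That is the problem we address. We do not treat the separate conjecture on \eqref{semi} with large $\gamma$ in high dimension.

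The methods used for \eqref{semi} end with a Lipschitz bound for $u$, since linear theory then gives the regularity of $m$. In \eqref{main} the coupling is at top order. H\"older continuity of $m$ gives that of $D^2u$, which only gives back H\"older continuity of $m$. In the plane we get around this with a hole-filling inequality, in the manner of Widman \cite{W}. Its constant grows with $\max m$, but slowly enough for a logarithmic estimate of Brezis--Gallou\"et type \cite{BG} to bound $\max m$.

The counterexamples are built from a singular solution of a fourth-order variational equation. Bhattacharya and Skorobogatova \cite{BS} found such a solution in $\Rr^5$. We need one in $\Rr^3$, and include a complete construction. The strategy of choosing the solution first and then extending a convex integrand comes from \v Sver\'ak--Yan \cite{SY} and Mooney--Savin \cite{MS}.

The paper is organized as follows. Section \ref{asec} lists the hypotheses. Section \ref{elem} contains the energy estimates and uniqueness, and Section \ref{integ} the $W^{2,s}$ bounds for $u$. The H\"older estimates for $D^2u$ and $\ln m$ are proved in Section \ref{hold}, and existence follows in Section \ref{exist}. Section \ref{exmpl} is devoted to the examples.

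\section{Assumptions}\label{asec}

Let $d\geq2$, let $\Sym_d$ be the space of symmetric $d\times d$ matrices, and write $\langle p\rangle=(1+|p|^2)^{1/2}$.

\begin{itemize}
\item[\bf(A1)] The function $F\colon\Sym_d\to\Rr$ is smooth and convex, $\Lambda^{-1}I\leq DF\leq\Lambda I$ for some $\Lambda\geq1$, and
\[
\kappa:=\sup|D^2F|<\infty.
\]
\item[\bf(A2)] Either a) $g(m)=\ln m$, or b) $g(m)=m^\gamma$ with $\gamma>0$. In case a) we set $\gamma=0$.
\item[\bf(A3)] The function $H\colon\Tt^d\times\Rr^d\to\Rr$ is smooth. Either it does not depend on $p$, or there are $q>1$ and $C_0$ with
\[
C_0^{-1}\langle p\rangle^{q-2}I\leq D^2_{pp}H\leq C_0\langle p\rangle^{q-2}I,\quad
|D^2_{xp}H|\leq C_0\langle p\rangle^{q-1},\quad |D^2_{xx}H|\leq C_0\langle p\rangle^{q}.
\]
We set $\sigma=0$, $q=2$ in the first case and $\sigma=1$ in the second.
\end{itemize}
The bound on $D^2F$ says that the cost $\ell$ is uniformly convex, with modulus $1/\kappa$. For the logarithmic coupling in the plane we need one more hypothesis.
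\begin{itemize}
\item[\bf(A4)] $D^2F(M)\to0$ as $|M|\to\infty$.
\end{itemize}
For instance, $F(M)=\tr M+\theta\langle M\rangle$ satisfies (A1) and (A4) for all $0<\theta<1$.

Taylor's formula and (A3) give
\begin{equation}\label{grow}
\begin{gathered}
\min\{H,\ p\cdot D_pH-H\}\geq c\sigma|p|^q-C,\\
|H|+|D_xH|\leq C(1+\sigma|p|^q),\qquad |D_pH|\leq C\sigma\langle p\rangle^{q-1}.
\end{gathered}
\end{equation}

A \emph{classical solution} of \eqref{main} has $u,m\in C^\infty(\Tt^d)$ and $m>0$. A \emph{strong solution} has $u\in W^{2,\infty}$ and $m\in L^\infty$, and satisfies the first equation almost everywhere and the second in distributions. In both cases $m$ is a probability density and $\int u=0$. We write
\[
a=DF(D^2u),\qquad b=D_pH(x,Du),\qquad f=g(m),\qquad Y=\ln m.
\]
A subscript $k$ denotes $\partial/\partial x_k$, repeated indices are summed, and unlabelled integrals are over $\Tt^d$.

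In Sections \ref{elem}--\ref{hold} we assume (A1)--(A3), and all estimates refer to classical solutions. The constants $c,C$ depend only on $d$, on bounds for the constants in the hypotheses, for $|F(0)|$ and for $\|H\|_{C^2(\Tt^d\times B_1)}$, and on the rate in (A4) when it is assumed. Constants denoted $C_1$ depend only on $d$ and $\Lambda$.

\section{Elementary estimates}\label{elem}

The arguments of this section follow those for \eqref{semi} in \cite{LL,GPV}.

\begin{pro}\label{first}
We have $|\Hh|+\int(1+m)\big(|g(m)|+\sigma|Du|^q\big)\leq C$.
\end{pro}

\begin{proof}
Testing the second equation with $u$ gives $\int m(a:D^2u+b\cdot Du)=0$. By convexity,
\[
DF(0):M\leq F(M)-F(0)\leq DF(M):M.
\]
We integrate the first equation against $m$ and against $1$, and use \eqref{grow}:
\[
\Hh+\int mg(m)\leq C-c\sigma\int m|Du|^q,\qquad \Hh+\int g(m)\geq c\sigma\int|Du|^q-C.
\]
Subtract these and use $(1+m)|g(m)|\leq C+C(m-1)(g(m)-g(1))$. This bounds the integral in the statement, and the same two inequalities then bound $\Hh$.
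\end{proof}

Differentiating \eqref{main} we obtain, for every smooth $\phi$,
\begin{gather}
a:D^2u_k+b\cdot Du_k+H_{x_k}=f_k,\label{dhj}\\
\int(am)_k:D^2\phi+(bm)_k\cdot D\phi=0.\label{dfp}
\end{gather}
Since $a_k=D^2F(D^2u)D^2u_k$ and $0\leq D^2F\leq\kappa$, we have $|Da|^2\leq\kappa\,a_k:D^2u_k$. Therefore
\begin{equation}\label{P}
m\,a_k:D^2u_k+m_kf_k\geq cP,\qquad\text{where}\quad P=m|Da|^2+m^{\gamma+1}|DY|^2.
\end{equation}

\begin{pro}\label{second}
We have $\int P\leq C$ and $\|m^{(\gamma+1)/2}\|_{H^1}\leq C$.
\end{pro}

\begin{proof}
Take $\phi=u_k$ in \eqref{dfp}, use \eqref{dhj}, and integrate the term $m_kH_{x_k}$ by parts. We get
\[
\int m\,a_k:D^2u_k+m_kf_k=-\int m\big(D^2_{pp}H\,Du_k\cdot Du_k+2D_pH_{x_k}\cdot Du_k+H_{x_kx_k}\big).
\]
By (A3) and Young's inequality the right-hand side is at most $C\int m(1+\sigma|Du|^q)$. Both claims follow from \eqref{P} and Proposition \ref{first}.
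\end{proof}

\begin{pro}\label{uniq}
Any two strong solutions have the same density. There is at most one classical solution.
\end{pro}

\begin{proof}
Let $(u,m,\Hh)$ and $(u',m',\Hh')$ be strong solutions. By mollification, $u'-u$ is an admissible test function in the equation for $m$. Convexity of $F$ and $H$ gives
\[
\int m\big(g(m')-g(m)\big)+\Hh'-\Hh\geq\int m\big(a:D^2(u'-u)+b\cdot D(u'-u)\big)=0.
\]
Adding the symmetric inequality yields $\int(m-m')(g(m)-g(m'))\leq0$. Hence $m=m'$, and then $\Hh=\Hh'$. For classical solutions the strong maximum principle gives $u=u'$.
\end{proof}

\section{Additional integrability properties}\label{integ}

We use the following known interior estimates. In each of them the ellipticity constant is $\Lambda$.
\begin{itemize}
\item[\bf(E1)] If $F$ is convex and $F(D^2v)=F(0)+h$ in $B_2$, then $\|v\|_{W^{2,s}(B_1)}\leq C(d,\Lambda,s)(\|v\|_\infty+\|h\|_{L^s})$ for $s>d$. Moreover $\|v\|_{C^{2,\beta_0}(B_1)}\leq C_1(\|v\|_\infty+\|h\|_{C^{\beta_0}})$ for some $\beta_0=\beta_0(d,\Lambda)\in(0,1)$. See \cite[Chapters 6--8]{CC}.
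\item[\bf(E2)] If $z\geq0$ and $a:D^2z+b\cdot Dz=h$ in $B_{2R}$, then $\sup_{B_R}z\leq C(\inf_{B_R}z+\|h\|_{L^d})$, where $C$ depends on $d,\Lambda,R,\|b\|_\infty$. See \cite[Theorems 9.20 and 9.22]{GT}.
\item[\bf(E3)] Positive solutions of $\div\div(am)=0$ satisfy a reverse H\"older inequality on interior balls, with constant $C_1$ \cite{FS}. They are thus locally $A_\infty$ weights, and $\ln m$ has mean oscillation at most $C_1$ on such balls.
\item[\bf(E4)] If in (E3) the equation holds in $B_2$, then $\|m\|_{C^{\beta_0}(B_1)}\leq C\inf_{B_1}m$, where $C$ depends on $d,\Lambda$ and $[a]_{C^{\beta_0}(B_2)}$. See \cite{Sj,DEK}.
\end{itemize}
The last two estimates extend to $\div\div(am)=\div(bm)$, provided $\|b\|_\infty\leq1$ in (E3) and $\|b\|_{C^{\beta_0}}\leq1$ in (E4). Indeed, as a function of $(x,y)\in\Rr^d\times(-10,10)$, the density $m(x)$ solves the equation without drift whose matrix is
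\[
\begin{pmatrix}a&-yb/2\\-yb^T/2&A\end{pmatrix},
\]
and this matrix is uniformly elliptic for a large constant $A=A(\Lambda)$. Rescaling, we find that
\begin{equation}\label{bmo}
\text{$Y$ has mean oscillation at most $C_1$ on balls of radius $r\leq r_0:=(1+\|b\|_\infty)^{-1}$.}
\end{equation}

\begin{pro}\label{w2s}
Suppose that $d=2$ or $g(m)=\ln m$. Then $\|u\|_{W^{2,s}}\leq C_s$ for every $s<\infty$.
\end{pro}

\begin{proof}
We first note that
\begin{equation}\label{fs}
\|f\|_{L^s}\leq C_s(1+\|b\|_\infty).
\end{equation}
For $d=2$ and $g(m)=m^\gamma$ this follows from Proposition \ref{second} and Sobolev's inequality. For $g(m)=\ln m$, \eqref{bmo} shows that the averages of $Y$ on two intersecting balls of radius $r_0/2$ differ by at most $C$. Since $\|Y\|_{L^1}\leq C$, a chain of such balls bounds all these averages by $C/r_0$. The John--Nirenberg inequality then gives \eqref{fs}.

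Next let $\sigma=1$. We bound $Du$ by rescaling, a familiar device for viscous Hamilton--Jacobi equations (see for instance \cite{CV}). Suppose that $L=\|Du\|_\infty=|Du(x_0)|\to\infty$ along a sequence of solutions whose data satisfy the hypotheses uniformly. The functions
\[
v(y)=L^{q-2}\big(u(x_0+L^{1-q}y)-u(x_0)\big)
\]
satisfy $|Dv|\leq|Dv(0)|=1$ and
\[
L^{-q}F(L^qD^2v)+\tilde H(y,Dv)=\tilde f,\qquad\text{where}\quad \tilde H(y,p)=L^{-q}H(x_0+L^{1-q}y,Lp).
\]
For $|p|\leq1$ we have $|\tilde H|+|D_p\tilde H|\leq C$ and $|D_y\tilde H|\leq CL^{1-q}$. Fix $s>dq$. By \eqref{fs}, $\|\tilde f\|_{L^s(B_R)}\leq CL^{-1+d(q-1)/s}\to0$ for each $R$. By (E1), a subsequence converges in $C^1_{loc}$ to some $v_\infty$. Let $e=Dv_\infty(0)$, a unit vector.

For $t>0$, the function $z=t+v-v(\cdot+te)$ is nonnegative. It solves a linear uniformly elliptic equation with bounded drift, whose right-hand side tends to zero in $L^s_{loc}$. We apply (E2), pass to the limit, divide by $t$ and let $t\to0$. This gives
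\[
\sup_{B_R}\,(1-e\cdot Dv_\infty)\leq C_R\,(1-e\cdot Dv_\infty(0))=0,
\]
so $Dv_\infty\equiv e$. On the other hand, $DF(0):D^2v+c|Dv|^q\leq\tilde f+CL^{-q}$. Passing to the limit in distributions gives $c\leq0$, a contradiction.

Thus, for either value of $\sigma$, both $b$ and $H(x,Du)$ are bounded, and $F(D^2u)$ is bounded in $L^s$ by \eqref{fs}. Estimate (E2) for $u-\min u$ bounds $\|u\|_\infty$, and (E1) concludes the proof.
\end{proof}

\section{H\"older estimates}\label{hold}

\subsection{Dimension two}

In this subsection $d=2$, and (A4) is assumed if $g(m)=\ln m$. Set
\[
K=2+\max m,\qquad T=|D^3u|^2+|DY|^2,\qquad E(r)=\int_{B_r}K^\gamma P+T,
\]
where the balls have a common arbitrary centre. What matters in the next proposition is that the exponent $\gamma+\frac12$ is smaller than $\gamma+1$.

\begin{pro}\label{hole}
We have $\int T\leq CK^\gamma$, and for $0<r\leq\frac14$,
\begin{equation}\label{holeineq}
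E(r)\leq CK^{\gamma+\frac12}\big(E(2r)-E(r)\big)+CK^{2\gamma+1}r^{\frac12}.
\end{equation}
\end{pro}

\begin{proof}
Let $0\leq\eta\leq1$ be supported in $B_{2r}$ and equal to $1$ on $B_r$, with $|D^j\eta|\leq Cr^{-j}$. Let $A=B_{2r}\setminus B_r$, and denote by $T_A$ and $P_A$ the integrals of $T$ and $P$ over $A$. Subtract from $u_k$ an affine function so that the result $v^k$ and its gradient have mean zero on $A$. By Poincar\'e's inequality,
\begin{equation}\label{poin}
r^{-2}\|v^k\|_{L^2(A)}\leq Cr^{-1}\|Dv^k\|_{L^2(A)}\leq CT_A^{1/2}.
\end{equation}
Put $h=1+|D^2u|$. Proposition \ref{w2s} and \eqref{dhj} give
\begin{equation}\label{low}
|b|\leq C,\qquad|a:D^2u_k-f_k|+|Db|\leq Ch,\qquad \int_{B_{2r}}h^2+|D(\eta v^k)|^2\leq Cr.
\end{equation}

\emph{Step 1: the first equation.} For $N\in\Sym_2$ we have $(a:N)^2=|a^{1/2}Na^{1/2}|^2+2\det a\det N$. This implies Bernstein's inequality
\[
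\Lambda^{-4}|N|^2\leq\Lambda^2(a:N)^2-2\det N.
\]
We apply it to $N=D^2v^k$. Since $2\int\eta\det D^2v=-\int\operatorname{cof}(D^2v)Dv\cdot D\eta$ for every $v$, \eqref{poin} and \eqref{low} yield
\begin{equation}\label{s1}
\int\eta|D^3u|^2\leq C\int\eta|Df|^2+C(T_A+r).
\end{equation}

\emph{Step 2: the second equation.} It reads $\div(mJ)=0$, where $J=aDY+\div a-b$. Let $\bar Y$ be the mean of $Y$ on $A$. Testing with $\eta/m$ and with $\eta$, we find
\[
\int\eta\,J\cdot DY=\int_AJ\cdot D\eta=\int_A(1-e^{Y-\bar Y})\,J\cdot D\eta.
\]
This quantity is at most $CT_A^{1/2}\|J\|_{L^2(A)}$. If $T_A\geq1$, this follows from the middle expression, because $\|D\eta\|_{L^2}\leq C$. If $T_A<1$, it follows from the last one, because the Sobolev and Trudinger inequalities give
\[
\|1-e^{Y-\bar Y}\|_{L^2(A)}\leq\|Y-\bar Y\|_{L^4(A)}\,\|e^{|Y-\bar Y|}\|_{L^4(A)}\leq CrT_A^{1/2}.
\]
Since $|Da|\leq\kappa|D^3u|$, we have $|J|^2\leq C(T+1)$. We conclude that
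\begin{equation}\label{s2}
\int\eta|DY|^2\leq C\int\eta|Da|^2+C(T_A+r).
\end{equation}

\emph{Step 3: combining the two.} For every $\ep>0$ we have
\[
\begin{array}{lll}
|Df|=|DY|,&|Da|^2\leq\ep|D^3u|^2+C_\ep P&\quad\text{if }g(m)=\ln m,\\[2pt]
|Da|\leq\kappa|D^3u|,&|Df|^2\leq\ep|DY|^2+C_\ep K^\gamma P&\quad\text{if }g(m)=m^\gamma.
\end{array}
\]
To see this, choose $\delta>0$ small. On $\{m\geq\delta\}$ the terms containing $P$ suffice. On $\{m<\delta\}$, in the power case, $|Df|\leq\gamma\delta^\gamma|DY|$. In the logarithmic case $F(D^2u)\leq\ln\delta+C$ on this set, so $|D^2u|$ is large and (A4) applies. Taking $\ep$ small in \eqref{s1} and \eqref{s2}, we obtain
\begin{equation}\label{s3}
\int\eta T\leq CK^\gamma\int\eta P+C(T_A+r).
\end{equation}
The same computation with $\eta\equiv1$ has no terms on $A$. With Proposition \ref{second} it gives $\int T\leq CK^\gamma$.

\emph{Step 4: monotonicity.} Take $\phi=\eta v^k$ in \eqref{dfp}. By \eqref{P}, \eqref{poin} and \eqref{low},
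\[
\int\eta P\leq C\|D(am)\|_{L^2(A)}T_A^{1/2}+Cr^{1/2}\big(\|Dm\|_{L^2}+\|D(bm)\|_{L^2}\big).
\]
The last bracket is at most $CK^{1+\gamma}$ by Step 3. Considering separately the sets $\{m\leq1\}$ and $\{m>1\}$, we see that $|D(am)|^2\leq C(KP+T)$. Hence
\[
\int\eta P\leq CK^{1/2}(P_A+T_A)+CK^{1+\gamma}r^{1/2}.
\]
Together with \eqref{s3}, this proves \eqref{holeineq}.
\end{proof}

\begin{teo}\label{hold2}
There are $\beta>0$ and $C$ such that $\|D^2u\|_{C^\beta}+\|\ln m\|_{C^\beta}\leq C$.
\end{teo}

\begin{proof}
Let $\Gamma=CK^{\gamma+1/2}\geq10$ be the first coefficient in \eqref{holeineq}, and define $\beta$ by $2^{-2\beta}=\Gamma/(\Gamma+1)$. Then $cK^{-\gamma-1/2}\leq\beta\leq\frac18$, and \eqref{holeineq} implies
\[
r^{-2\beta}E(r)\leq(2r)^{-2\beta}E(2r)+CK^{2\gamma+1}r^{1/4}.
\]
Summing over dyadic radii we get
\begin{equation}\label{morrey}
E(r)\leq CK^{2\gamma+1}r^{2\beta}\qquad\text{for }r\leq\tfrac14.
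\end{equation}

Let $w=m^{(\gamma+1)/2}$, so that $|Dw|^2\leq CP$, and centre the balls at a maximum point $x_0$ of $m$. In the estimate below we use Proposition \ref{second} outside $B_\rho$, and \eqref{morrey} on the dyadic annuli inside $B_\rho$:
\[
w(x_0)\leq C\|w\|_{L^1}+C\int_{B_{1/4}}\frac{|Dw|}{|x-x_0|}
\leq C+C\sqrt{\ln(1/\rho)}+CK^{\gamma+1/2}\beta^{-1}\rho^\beta.
\]
Choose $\rho$ so that $\rho^\beta=K^{-2\gamma-1}$. The last term is then bounded. Since $K\leq3\max m$, we obtain
\[
K^{\gamma+1}\leq C+C\beta^{-1}\ln K\leq C+CK^{\gamma+1/2}\ln K.
\]
Thus $K\leq C$ and $\beta\geq c$. Now \eqref{morrey} and Morrey's lemma bound the H\"older seminorms of $D^2u$ and $Y$. Finally, $D^2u$ has mean zero and $Y$ vanishes somewhere.
\end{proof}

\subsection{Logarithmic coupling in any dimension}

\begin{teo}\label{holdd}
There is $\kappa_0=\kappa_0(d,\Lambda)>0$ such that, if $g(m)=\ln m$ and $\kappa\leq\kappa_0$, then $\|D^2u\|_{C^{\beta_0}}+\|\ln m\|_{C^{\beta_0}}\leq C$.
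\end{teo}

\begin{proof}
Write $\beta=\beta_0$ and $S=[Y]_{C^\beta}$. Since $Y$ vanishes somewhere, $\|Y\|_\infty\leq C_1S$. By Proposition \ref{w2s}, $b$ and $H(x,Du)$ are bounded in $C^\beta$, and $r_0\geq c$. Hence (E1) gives $[D^2u]_{C^\beta}\leq C_1S+C$. Define $\rho\leq r_0$ by
\[
\rho^{-\beta}=1+\|b\|_{C^\beta}+[a]_{C^\beta},\qquad\text{so that}\qquad \rho^{-\beta}\leq C_1\kappa S+C.
\]

Let $r=|x-y|$. If $r\leq\rho$, then (E4) at scale $\rho$ gives $|Y(x)-Y(y)|\leq C_1(r/\rho)^\beta$. If $\rho\leq r\leq r_0$, we combine this with \eqref{bmo} on dyadic balls and get
\[
|Y(x)-Y(y)|\leq C_1\big(1+\ln(r/\rho)\big)\leq C_1(r/\rho)^\beta.
\]
In the same way $\|Y\|_\infty\leq C(1+\ln(1/\rho))$. So for $r\geq r_0$ the H\"older quotient is at most $C(1+\ln(1/\rho))\leq\rho^{-\beta}+C$. Altogether $S\leq C_1\rho^{-\beta}+C\leq C_1\kappa S+C$, which bounds $S$ when $C_1\kappa\leq\frac12$.
\end{proof}

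\section{Existence by continuation method}\label{exist}

\begin{teo}\label{maint}
Assume (A1)--(A3) and one of the following conditions:
\begin{itemize}
\item[(i)] $d=2$ and $g(m)=m^\gamma$, with any $\gamma>0$;
\item[(ii)] $d=2$, $g(m)=\ln m$, and (A4) holds;
\item[(iii)] $d\geq2$, $g(m)=\ln m$, and $\kappa\leq\kappa_0(d,\Lambda)$.
\end{itemize}
Then \eqref{main} has a unique classical solution.
\end{teo}

\begin{proof}
Uniqueness is Proposition \ref{uniq}. For $t\in[0,1]$ let
\[
F_t(M)=tF(M)+(1-t)\tr M,\qquad H_t=tH+(1-t)\sigma\langle p\rangle^q.
\]
These data satisfy the hypotheses uniformly in $t$. For $t=0$ there is a solution with $u=0$ and $m=1$. We show that the set of $t$ for which a classical solution exists is closed and open.

Substituting $m=g^{-1}(F_t+H_t-\Hh)$ turns \eqref{main} into
\begin{equation}\label{fourth}
\div\div\Sigma(x,Du,D^2u)=\div\mathcal B(x,Du,D^2u),\qquad\int m=1,
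\end{equation}
with $\Sigma=am$ and $\mathcal B=bm$. The derivative of $\Sigma$ in its matrix argument is $\mathcal A=mD^2F_t+a\otimes a/g'(m)$. It satisfies
\[
\mathcal A[\xi\otimes\xi,\xi\otimes\xi]\geq\frac{|\xi|^4}{\Lambda^2g'(m)}.
\]

\emph{Closedness.} Theorems \ref{hold2} and \ref{holdd} bound $D^2u$ and $\ln m$ in $C^\beta$. Suppose $u$ is bounded in $C^{j+2,\beta}$ for some $j\geq0$. Differentiating \eqref{fourth} gives $\div\div(\mathcal AD^2u_k)=\div\div h$, with $\mathcal A$ and $h$ bounded in $C^{j,\beta}$. The Schauder estimates for equations in divergence form \cite[Section 9]{ADN} bound $u_k$ in $C^{j+2,\beta}$. By induction all derivatives of $u$ and $m$ are bounded. Since $m\geq c$ and $|\Hh|\leq C$, closedness follows by compactness.

\emph{Openness.} Regard \eqref{fourth} as an equation for $(u,\Hh)\in\dot C^{4,\beta}\times\Rr$ with values in $\dot C^\beta\times\Rr$, where the dot means zero mean. Its linearization at a solution is Fredholm of index zero, by strong ellipticity. Let $(v,\bar h)$ lie in the kernel. The variation of $m$ is $\mu=(a:D^2v+b\cdot Dv-\bar h)/g'(m)$, and $\int\mu=0$. Testing the linearized equation with $v$ gives
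\[
\int m\,D^2F_t[D^2v,D^2v]+m\,D^2_{pp}H_t\,Dv\cdot Dv+g'(m)\mu^2=0.
\]
Hence $\mu=0$, and the strong maximum principle gives $\bar h=0$ and $v=0$. The implicit function theorem provides solutions for nearby $t$, and these are smooth by elliptic regularity.
\end{proof}

\section{Examples without classical solutions}\label{exmpl}

We now show that (i) and (ii) fail in every higher dimension. The same examples show that the bound on $\kappa$ in (iii) cannot be dropped, even when $\Lambda$ is close to $1$.

\begin{teo}\label{counter}
Let $d\geq3$, let $g$ satisfy (A2), and let $H_0\colon\Rr^d\to\Rr$ satisfy (A3). Given $\ep_0>0$ and an integer $j$, there are $F$ satisfying (A1) and (A4), and $U\in C^\infty(\Tt^d)$, with
\[
\sup|DF-I|+\|U\|_{C^j}\leq\ep_0,
\]
such that \eqref{main} with $H=H_0(p)+U(x)$ has a strong solution whose density has no continuous representative. In particular there is no classical solution, and no strong solution with $u\in C^2$.
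\end{teo}

\subsection{A homogeneous profile}

Let $u$ be homogeneous of degree two and smooth on $\Rr^3\setminus\{0\}$. For $x,y\in S^2$ put
\[
M(x)=D^2u(x),\qquad\lambda_u(x)=-\tfrac12\Delta^2u(x),\qquad R(x,y)=(M(y)-M(x))x\cdot x.
\]
Euler's relation gives, for every smooth $\lambda$ homogeneous of degree zero,
\begin{equation}\label{euler}
D^3u(x)[x,\cdot,\cdot]=0,\qquad\div\div\Big(\lambda\,\frac{x\otimes x}{|x|^2}\Big)=\frac{2\lambda}{|x|^2}.
\end{equation}
So $x\otimes x$ is normal to $M(S^2)$ at $M(x)$, and the field $M+\lambda_u\,x\otimes x$, extended with degree zero, has zero double divergence. Our aim is to realize a modification of this field as the gradient of a convex function of $M$. We work near $u_0=x_1|x|$, for which
\[
M_0(x)=x_1(I-x\otimes x)+e_1\otimes x+x\otimes e_1,\qquad\tr M_0=\lambda_{u_0}=4x_1\qquad\text{on }S^2.
\]

\begin{pro}\label{twopoint}
If $\delta=\|u-u_0\|_{C^4(S^2)}$ is small enough, then $M$ is injective on $S^2$ and
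\[
\lambda_u(x)R(x,y)\leq0.48\,|M(y)-M(x)|^2\qquad\text{for all }x,y\in S^2.
\]
\end{pro}

\begin{proof}
Let $x\neq y$. Take a great circle $\omega(\phi)=\xi_1\cos\phi+\xi_2\sin\phi$ with $x=\omega(-\alpha)$, $y=\omega(\alpha)$ and $0<\alpha\leq\pi/2$. Put $s=\sin\alpha$, $t=\cos\alpha$ and $k(\phi)=D^3u(\omega)[\omega',\omega',\omega']$. By \eqref{euler},
\begin{equation}\label{RA}
R=\int_{-\alpha}^\alpha k\sin^2(\phi+\alpha)\,d\phi,\qquad A:=(M(y)-M(x))\xi_2\cdot\xi_2=\int_{-\alpha}^\alpha k\cos^2\phi\,d\phi.
\end{equation}
For $u_0$ we have $k=3\omega_1'$. For $u$, therefore,
\[
k(\phi)=k(-\alpha)\cos(\phi+\alpha)-3x_1\sin(\phi+\alpha)+O(\delta s).
\]
If $k$ is replaced by $\cos(\phi+\alpha)$, the two integrals in \eqref{RA} equal $\frac83s^3t^3$ and $\frac23st(2+t^2)$. If it is replaced by $\sin(\phi+\alpha)$, they equal $\frac43s^4(1+2t^2)$ and $\frac23s^2(2+t^2)$. Writing $\lambda=\lambda_u(x)=4x_1+O(\delta)$, we deduce
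\begin{equation}\label{Rid}
R=\frac{4s^2t^2}{2+t^2}\,A-(\lambda+O(\delta))s^4.
\end{equation}
Consequently
\[
\lambda R\leq\tfrac43|\lambda A|s^2-\lambda^2s^4+C\delta|\lambda|s^4\leq\tfrac{64}{135}A^2+\big(C\delta|\lambda|-\tfrac1{16}\lambda^2\big)s^4.
\]
Note that $\frac{64}{135}<0.475$ and $|A|\leq|M(y)-M(x)|$.

If $|x_1|\geq\frac12$, the last bracket is negative, which proves the inequality. Also $R$ and $A$ cannot both vanish, by \eqref{Rid}, so $M(x)\neq M(y)$.

If $|x_1|\leq\frac12$, the identities $\tr M_0=4x_1$ and $M_0e_1=2x_1e_1+(1-x_1^2)x$ give $|x-y|\leq C|M_0(y)-M_0(x)|$. For small $\delta$ the same holds for $M$. The last term above is then at most $C\delta^2|M(y)-M(x)|^2$, and both claims follow.
\end{proof}

The map $M$ need not be an immersion, and $M_0$ is not one at $\pm e_1$. Steps 1--3 of the next proof deal with such points.

\begin{pro}\label{profile}
There are a smooth $W\colon\Sym_3\to\Rr$ with $D^2W\geq c>0$, and a function $u_*\in C^\infty(\Rr^3\setminus\{0\})$ homogeneous of degree two, such that $\Delta u_*$ is not constant and
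\[
\div\div DW(D^2u_*)=0\qquad\text{in }\Rr^3\setminus\{0\}.
\]
\end{pro}

\begin{proof}
All changes to $u_0$ below are so small in $C^4(S^2)$ that Proposition \ref{twopoint} applies and $\Delta u$ is not constant.

\emph{Step 1: finitely many degenerate points.} By \eqref{euler}, $D^3u$ is a section of the rank four bundle of cubic forms on $TS^2$. The differential $dM_x$ fails to be injective exactly when $D^3u(x)=\xi^{\otimes3}$ for some $\xi\in T_xS^2$. The zero section has codimension four, and the set $\{\xi^{\otimes3}:\xi\neq0\}$ has codimension two.

Take $u=u_0+Q/|x|$, with $Q$ a homogeneous cubic polynomial. For each $x$, the map $Q\mapsto D^3u(x)$ is onto the fibre, as one sees from cubics in the variables orthogonal to $x$. By parametric transversality, for almost every $Q$ the section is transverse to both sets. We fix a small such $Q$. Then $D^3u$ never vanishes, and the set $Z$ where $M$ is not an immersion is finite.

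\emph{Step 2: an exact equation near $Z$.} Let $z\in Z$ and $D^3u(z)=\xi^{\otimes3}$. Define the affine function $l_z(N)=(N-M(z))\xi\cdot\xi$, and put $l=l_z(D^2u)$. A subscript $\xi$ denotes differentiation along $\xi$ in $\Rr^3$. Since $l(z)=0$ and $l_\xi(z)\neq0$, there is a number $c_z$ for which
\begin{equation}\label{local}
2\lambda_u=c_z\big(l_\xi^2+l\,l_{\xi\xi}\big)
\end{equation}
holds at $z$. With $l_z$ and $c_z$ fixed, \eqref{local} is an analytic quasilinear equation of fourth order for $u|_{S^2}$. Its principal part at $z$ is the bi-Laplacian. By the Cauchy--Kovalevskaya theorem it has a local solution $\tilde u$ with $\tilde u-u=O(|x-z|^5)$.

Add to $u|_{S^2}$ the function $\tilde u-u$, cut off at distance $\varrho$ from $z$. This changes $u$ by $O(\varrho)$ in $C^4$ and preserves its $4$-jet at $z$. For small $\varrho$ the set $Z$ is unchanged, by transversality. So we may assume that \eqref{local} holds in a neighbourhood $O_z$ of each $z\in Z$. This $u$ is our $u_*$, and it is fixed from now on.

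\emph{Step 3: removing the normal term near $Z$.} Since $M$ is injective, there are cutoffs $0\leq\chi_z\leq1$ on $\Sym_3$ with disjoint compact supports, such that $\chi_z=1$ near $M(z)$ and $M^{-1}(\operatorname{supp}\chi_z)\subset O_z$. Let $\vartheta\in C_c^\infty(-1,1)$ be even, equal to $1$ near $0$, and nonincreasing on $[0,1)$. For $\rho>0$ define $\psi$ by $\psi'''(t)=\vartheta(t/\rho)$ and $\psi(0)=\psi'(0)=\psi''(0)=0$. Put
\[
W_1(N)=\tfrac12|N|^2+\sum_{z\in Z}c_z\chi_z(N)\psi(l_z(N)),\qquad\lambda=-\tfrac12\div\div DW_1(D^2u)\quad\text{on }S^2.
\]
The function $\psi$ is $O(\rho)$ in $C^2_{loc}$, so $D^2W_1=I+O(\rho)$. Moreover $|l|\leq\rho$ wherever $\vartheta(l/\rho)\neq0$. Hence \eqref{local} gives
\begin{equation}\label{tau}
\lambda=\lambda_u-\tfrac12\sum_zc_z\chi_z(M)\vartheta(l/\rho)\,l_\xi^2+O(\rho)=\theta\lambda_u+O(\rho),\qquad\text{with }0\leq\theta\leq1.
\end{equation}

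Near $Z$ we need an identity with no error term. Choose open neighbourhoods $O_z'\subset O_z$ of $z$, independent of $\rho$, on which $|l\,l_{\xi\xi}|<l_\xi^2/100$ and $M$ takes values in the interior of $\{\chi_z=1\}$. On $O'_z$,
\[
2\lambda=c_z\Big[(1-\vartheta(l/\rho))\,l_\xi^2+l_{\xi\xi}\int_0^l(1-\vartheta(t/\rho))\,dt\Big].
\]
Thus $\lambda$ vanishes near $z$. The integral is at most $|l|(1-\vartheta(l/\rho))$ in absolute value. Comparing with \eqref{local}, we get $\lambda=\theta'\lambda_u$ on $O'_z$, with $0\leq\theta'\leq\frac{101}{99}$.

For $x\notin\bigcup O_z'$ and all $y$, we have $|M(y)-M(x)|\geq c|x-y|$, because $M$ is injective and is an immersion off $Z$. Also $|R|\leq C|x-y|^3$ by \eqref{RA}. For such $x$, the error in \eqref{tau} therefore contributes at most $C\rho|M(y)-M(x)|^2$ to $\lambda R$. We fix $\rho$ small. Proposition \ref{twopoint} now gives $\lambda(x)R(x,y)\leq0.49|M(y)-M(x)|^2$ for all $x,y$, and we may assume $D^2W_1\geq0.99$. Hence
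\begin{equation}\label{sep}
\begin{split}
W_1(M(y))-W_1(M(x))\geq{}&\big[DW_1(M(x))+\lambda(x)\,x\otimes x\big]:(M(y)-M(x))\\&+0.005\,|M(y)-M(x)|^2.
\end{split}
\end{equation}

\emph{Step 4: convex extension.} Let $\mathcal M=M(S^2)$. The set $M(S^2\setminus Z)$ is an embedded surface. Let $\Pi$ be the normal projection onto it, defined in a tubular neighbourhood that avoids $M(Z)$. Let $\zeta\geq0$ be smooth, compactly supported in this neighbourhood, and equal to $1$ near $M(\operatorname{supp}\lambda)$. With $x=M^{-1}(\Pi N)$, put
\[
W_2(N)=W_1(N)+\zeta(N)\big[\lambda(x)\,(N-\Pi N)x\cdot x+\Gamma|N-\Pi N|^2\big].
\]
On $\mathcal M$ we have $W_2=W_1$ and $DW_2=DW_1+\lambda\,x\otimes x$, since $x\otimes x$ is normal.

For large $\Gamma$, the Hessian $D^2W_2$ is positive definite on $\mathcal M$. Outside $M(\operatorname{supp}\lambda)$ this holds because $D^2W_2\geq D^2W_1$. On the compact set $M(\operatorname{supp}\lambda)$, letting $y\to x$ in \eqref{sep} gives uniform positivity in tangent directions, and the term with $\Gamma$ controls the normal ones.

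It follows that, for some $\ep>0$ and some compact neighbourhood $\mathcal O$ of $\mathcal M$,
\[
W_2(N')\geq W_2(N)+DW_2(N):(N'-N)+\ep|N'-N|^2\qquad\text{for }N,N'\in\mathcal O.
\]
Near the diagonal this comes from the Hessian, and away from it from \eqref{sep} and continuity. For $N'\in\Sym_3$, let $W_3(N')$ be the supremum of the right-hand side over $N\in\mathcal O$. Then $W_3=W_2$ on $\mathcal O$, and $W_3-\ep|\cdot|^2$ is convex.

Let $\chi$ be a cutoff supported in the interior of $\mathcal O$ and equal to $1$ near $\mathcal M$. Set $W=\chi W_3+(1-\chi)W_3*\varphi$, with $\varphi$ a mollifier. The mollifications converge to $W_3$ in $C^2$ near $\operatorname{supp}\chi$, so $D^2W\geq\ep$ if $\varphi$ is sufficiently concentrated. Finally, $\div\div DW(D^2u)=-2\lambda+2\lambda=0$ on $S^2$, by \eqref{euler}.
\end{proof}

\subsection{Construction of the game}

\begin{proof}[Proof of Theorem \ref{counter}]
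We may assume $H_0(0)=0$. We first work on $\Tt^3$, with $H_0$ restricted to $\Rr^3\times\{0\}$. After multiplying $W$ by a constant, $\Phi_0(N)=W(N)-\frac12(\tr N)^2$ is uniformly convex.

Let $v_0$ be a function on $\Tt^3$ that is smooth off the origin and equals $u_*$ near it, and fix $R_0>\|D^2v_0\|_\infty+1$. Let $r>0$ be smooth on $\Tt^3\setminus\{0\}$ and equal to $|x|$ near $0$. We will use the following observation, which holds because the dimension is three. If $|S|+r|DS|+|B|\leq C$ and $\div\div S-\div B$ is integrable off the origin, then this expression has no singular part at the origin.

In particular $\div\div DW(D^2v_0)$ is smooth and has mean zero. So there is $U_0\in C^\infty(\Tt^3)$ with
\[
\div\div DW(D^2v_0)+\Delta U_0=0,\qquad U_0(0)=0.
\]
We will obtain the game as a perturbation of this equation.

\emph{Step 1: the rescaled system.} Let $\pi=(\ep,\delta,n)$ be a parameter near $\pi_0=(0,0,1)$. Put $\mu=1/(ng'(n))$ and
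\[
G(t)=\frac1n\int_0^tg^{-1}(g(n)+s)\,ds=t+\frac\mu2t^2+O(t^3).
\]
Define $\Phi_\pi(N)$ for $|N|\leq3R_0$ by
\begin{equation}\label{Phi}
G\big(\ep\tr N+\mu\ep^2\Phi_\pi(N)\big)=\ep\tr N+\mu\ep^2W(N).
\end{equation}
The expansion of $G^{-1}$ shows that $\Phi_\pi(N)$ is smooth in $(\pi,N)$ and equals $\Phi_0(N)$ at $\ep=0$. So it is convex in $N$ for $\pi$ near $\pi_0$. Consider the following functions of $(\pi,U,p,N)$:
\begin{gather*}
\mathsf m=nG'\big(\ep\tr N+\mu\ep^2\Phi_\pi(N)+H_0(\ep\delta p)+\ep U\big),\\
S=\frac{\mathsf m\,(I+\mu\ep D\Phi_\pi(N))-nI}{\mu n\ep},\qquad
B=\delta\,\frac{\mathsf m\,DH_0(\ep\delta p)-nDH_0(0)}{\mu n\ep}.
\end{gather*}
They extend smoothly to $\ep=0$, and
\begin{equation}\label{SB}
S(\pi,0,0,N)=DW(N),\qquad S(\pi_0,U,p,N)=DW(N)+UI,\qquad B(\pi_0,\cdot)=0.
\end{equation}
The first identity is the derivative of \eqref{Phi}. It says that the leading equation at the singular point is the same for all $\pi$. We want to solve
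\begin{equation}\label{N}
\div\div S(\pi,U,Dv,D^2v)-\div B(\pi,U,Dv,D^2v)=0
\end{equation}
with $v$ near $v_0$ and $U$ smooth.

\emph{Step 2: the implicit function theorem.} Let $X^k_\tau$ be the space of functions on $\Tt^3\setminus\{0\}$ with finite norm
\[
\|w\|=\sum_{i\leq k}\|r^{i-\tau}D^iw\|_{L^4(r^{-3}dx)}.
\]
Sobolev's inequality on dyadic annuli gives $|D^iw|\leq C\|w\|r^{\tau-i}$ for $i<k$. The operator $\mathcal Lw=\div\div(D^2W(D^2v_0)D^2w)$ is elliptic, and $r^4\mathcal L$ is dilation invariant near the origin. Such an operator is Fredholm from $X^4_\tau$ to $X^0_{\tau-4}$ for all $\tau$ outside a discrete set \cite[Theorem 1.1]{LM}. Fix an admissible $\tau\in(2,3)$.

Let $\mathcal Z$ be the subspace of functions of mean zero in $X^0_{\tau-4}\subset L^1$. The range of $\mathcal L$ is a closed subspace of $\mathcal Z$ of finite codimension. Smooth functions of mean zero are dense in $\mathcal Z$, and each is the Laplacian of a smooth function vanishing at $0$. Hence there is a finite-dimensional space $\mathcal V\subset C^\infty(\Tt^3)$ of functions vanishing at $0$ such that
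\begin{equation}\label{lin}
X^4_\tau\times\mathcal V\ni(w,U_1)\mapsto\mathcal Lw+\Delta U_1\in\mathcal Z
\end{equation}
is onto. Its kernel has finite dimension.

Put $v=v_0+w$ and $U=U_0+U_1$. We claim that the left-hand side of \eqref{N} is a smooth map of $(\pi,w,U_1)$ into $\mathcal Z$ near $(\pi_0,0,0)$. Since $0<\tau-2<1$, the triple $\omega=(U,Dv,D^2w)$ lies in $X^2_{\tau-2}\subset L^\infty$. By \eqref{SB},
\[
S-DW(D^2v_0)=\Psi(\pi,D^2v_0,\omega)\,\omega
\]
with $\Psi$ smooth. On a dyadic annulus rescaled to unit size, $W^{2,4}$ is a Banach algebra on which smooth functions act smoothly, and $D^2v_0$ is bounded together with its derivatives. So $S-DW(D^2v_0)$ is a smooth map into $X^2_{\tau-2}$. Similarly $r\div B$ is a smooth map into $L^\infty$, and $1/r\in X^0_{\tau-4}$. The mean vanishes by the observation above. This proves the claim.

By \eqref{SB}, the map vanishes at $(\pi_0,0,0)$, and its derivative there in $(w,U_1)$ is \eqref{lin}. The implicit function theorem yields solutions $(v,U)$ of \eqref{N} that depend continuously on $\pi$ and equal $(v_0,U_0)$ at $\pi_0$. They solve \eqref{N} in distributions on $\Tt^3$, and $|D^2v|\leq R_0$.

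\emph{Step 3: the data.} Fix a small $\delta>0$ such that $1/\delta$ is an integer. Along our solutions $\int\mathsf m=n+O(\ep)$. So for every small $\ep>0$, the intermediate value theorem gives $n$ with $\int\mathsf m=1$.

For $N\in\Sym_d$ let $N'$ be its upper left $3\times3$ block. Choose $k_1>0$ and $k_2$, independent of $\pi$, so that $k_1\langle N\rangle-k_2-\Phi_\pi(N')$ is less than $-1$ for $|N|\leq R_0$ and greater than $1$ for $2R_0\leq|N|\leq3R_0$. A regularized maximum gives a smooth convex $\Phi$ on $\Sym_d$ that equals $\Phi_\pi(N')$ for $|N|\leq R_0$ and $k_1\langle N\rangle-k_2$ for $|N|\geq2R_0$. Set
\[
F(M)=\tr M+\mu\ep^2\Phi(M/\ep).
\]
Then $DF=I+O(\ep)$, and (A1) and (A4) hold.

For $x\in\Tt^d$ write $y=(x_1,x_2,x_3)/\delta$. Take the potential $\ep U(y)$, which is $O(\ep)$ in $C^j$, and put
\[
u(x)=\ep\delta^2\Big(v(y)-\int v\Big),\qquad m(x)=\mathsf m\big(\pi,U(y),Dv(y),D^2v(y)\big),\qquad\Hh=-g(n).
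\]
The first equation of \eqref{main} is the definition of $\mathsf m$. The second is \eqref{N} multiplied by $\mu n\ep\delta^{-2}$. So $(u,m,\Hh)$ is a strong solution.

The density is continuous for $y\neq0$ in $\Tt^3$. As $y\to0$ in a direction $e\in S^2$, the triple $\omega$ tends to zero, and
\[
m\to n\big(1+\mu\ep\,\Delta u_*(e)+O(\ep^2)\big).
\]
For small $\ep$ this limit depends on $e$, so $m$ has no continuous representative. By Proposition \ref{uniq} every strong solution has this density. A strong solution with $u\in C^2$ would have a continuous density by the first equation, so none exists.
\end{proof}

\end{document}
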